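\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Multivariate isotonic regression via the Haar basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Han, Wang, Chatterjee and Samworth that the isotonic least squares estimator on a cubic lattice in dimension $d\geq 2$ has worst-case risk of order at most $n^{-1/d}$, up to a poly-logarithmic factor. The proof rests on one deterministic inequality, obtained from a telescoping sum: the tensor product Haar coefficients of a non-negative decreasing $m\times m$ array have $\ell_1$ norm at most $47\log^2(em)$ times the Euclidean norm of the array. The same inequality yields their sharp oracle inequalities and, after binning the data, their bounds for random designs. In each case the power of the logarithm is smaller than in the original statement. No entropy estimates, chaining or empirical process theory are needed.
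\end{abstract}

\section{Introduction}
\label{Sec:Intro}

In many regression problems, the direction in which each covariate affects the response is known, while the way in which the covariates interact is not. A natural model is then the class $\mathcal{F}_d$ of functions $f:[0,1]^d\to\mathbb{R}$ that are increasing in every coordinate; see \citet{RWD1988} for applications and the classical theory. Let $n\geq 2$, and consider observations
\[
Y_i=f_0(X_i)+\epsilon_i,\qquad i=1,\ldots,n,
\]
where $f_0$ is measurable, the design points $X_i\in[0,1]^d$ are fixed or random, and the errors $\epsilon_i$ are independent $N(0,1)$ variables, independent of the design. A least squares estimator $\hat f_n$ minimises $\sum_i\{Y_i-f(X_i)\}^2$ over $\mathcal{F}_d$. Its vector of fitted values $\hat\theta_n$ is the Euclidean projection of $Y=(Y_i)$ onto the convex cone $\mathcal{M}(S)$ of increasing vectors on the set $S$ of design points. With $\theta_0:=(f_0(X_i))$, we study the empirical risk
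\[
R(\hat f_n,f_0)=R(\hat\theta_n,\theta_0):=\frac1n\,\mathbb{E}\|\hat\theta_n-\theta_0\|_2^2 .
\]

The univariate problem goes back at least to \citet{Brunk1955}. There the worst-case risk over bounded signals is of order $n^{-2/3}$, and piecewise constant signals are estimated at a nearly parametric rate \citep{Zhang2002,Bellec2018}. \citet{CGS2018} obtained the analogous results for two-dimensional lattices. For the cubic lattice $\mathbb{L}_{d,n}$ with $n$ points in any dimension $d\geq2$, \citet{HWCS2019} proved that
\begin{equation}
\label{Eq:HWCS}
\sup_{\theta_0\in\mathcal{M}(\mathbb{L}_{d,n}),\,\|\theta_0\|_\infty\leq1}R(\hat\theta_n,\theta_0)\leq Cn^{-1/d}\log^4 n
\end{equation}
with a universal constant $C$, and that no estimator improves on the rate $n^{-1/d}$. They also proved sharp oracle inequalities with adaptation rate $(k/n)^{2/d}$ for signals with $k$ hyperrectangular pieces, and versions of both results for random designs.\footnote{We refer throughout to the statements and numbering in the first arXiv version of their paper.}

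Their proof of~\eqref{Eq:HWCS} cuts the lattice into two-dimensional sheets, and then appeals to the risk characterisation of \citet{Chatterjee2014} and to the bivariate theorem of \citet{CGS2018}. The latter contains the real difficulty. It is proved by localising the entropy estimates of \citet{GaoWellner2007} and applying Dudley's chaining bound. Random designs require a separate and much longer empirical process argument. Two later papers revisit the worst-case bounds. \citet{PananjadySamworth2022} replace $\log^4n$ in~\eqref{Eq:HWCS} by $\log^{5/2}n$, by truncating and analysing a bounded least squares estimator. \citet{Han2021} gives a simpler treatment of random designs, based on bracketing entropy bounds for empirical processes indexed by upper and lower sets. Estimators other than least squares are studied by \citet{DengZhang2020}.

The purpose of this paper is to prove~\eqref{Eq:HWCS}, and with it all five theorems of \citet{HWCS2019}, from first principles. Two observations make this possible.
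\begin{enumerate}
\item A monotone matrix is nearly sparse in the tensor product Haar basis (Proposition~\ref{Prop:Haar}). Its inner product with the noise is therefore controlled by the largest Haar coefficient of the noise. This replaces both the entropy estimate and the chaining argument, and the complete proof of~\eqref{Eq:HWCS} takes little more than a page.
\item A random design can be binned into lattices, one in each dyadic box, and the binning error telescopes (Proposition~\ref{Prop:Random}). The random design theorems thus follow from the lattice bound and a binomial tail inequality.
\end{enumerate}

Several of the ingredients are borrowed. The decomposition into sheets, and the routes from the statistical dimension to the oracle inequalities, are those of \citet{HWCS2019}; the basic oracle inequality is due to \citet{Bellec2018}. Splitting by sign and localising to dyadic boxes are devices of \citet{CGS2018} and \citet{HWCS2019}, and Lemma~1 of the latter paper also telescopes along lattice diagonals. The closest precedent that we know for Proposition~\ref{Prop:Haar} is the theorem of \citet{CDPX1999} that total variation controls the coefficients in the isotropic Haar basis. \citet{HutterRigollet2016} use such estimates to analyse wavelet thresholding and total variation denoising, and apply the latter estimator to isotonic matrices. What we need is control by the Euclidean norm, and this cannot come through total variation: the indicator of the first row of an $m\times m$ array has variation $m$ and norm $m^{1/2}$. For this reason we allow different scales in the two coordinates.

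Sections~\ref{Sec:Fixed} and~\ref{Sec:Random} state the results for lattice and random designs, and Sections~\ref{Sec:ProofFixed} and~\ref{Sec:ProofRandom} prove them. Two standard lemmas, needed only for the oracle inequalities, are proved in Section~\ref{Sec:Appendix}.

\subsection{Notation}

Let $[m]:=\{1,\ldots,m\}$, $\mathbf{1}:=(1,\ldots,1)$ and $\log_+x:=\log\max(x,e)$. The coordinatewise order on $\mathbb{R}^d$ is denoted by $\preceq$. For a finite set $S\subseteq\mathbb{R}^d$, a vector $u\in\mathbb{R}^S$ is \emph{increasing} if $u_x\leq u_y$ whenever $x\preceq y$, and \emph{decreasing} if $-u$ is increasing. Its restriction to the points lying in a set $A$ is $u_A$. A \emph{hyperrectangle} is a product of intervals, of real numbers or of integers according to the context. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$. This constant is universal, except in Section~\ref{Sec:ProofRandom}, where it may depend on $d$ and on the bounds for the design density.

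\section{Fixed lattice design}
\label{Sec:Fixed}

Here $n=n_1^d$ for an integer $n_1$, and we identify the design with $\mathbb{L}_{d,n}:=[n_1]^d$.

\subsection{Worst-case risk of the least squares estimator}

\begin{thm}
\label{Thm:FixedUpper}
There is a universal constant $C$ such that, whenever $d\geq2$ and $\theta_0\in\mathcal{M}(\mathbb{L}_{d,n})$ satisfies $\|\theta_0\|_\infty\leq1$,
\[
R(\hat\theta_n,\theta_0)\leq Cn^{-1/d}\log^{5/2}n .
\]
\end{thm}

This implies~\eqref{Eq:HWCS}, which is Theorem~1 of \citet{HWCS2019}, and recovers the exponent of \citet{PananjadySamworth2022}. The minimax lower bound of order $n^{-1/d}$ comes from a short antichain argument \citep[Proposition~1]{HWCS2019}, which we do not repeat.

\subsection{Sharp oracle inequalities}

A \emph{sheet} is a hyperrectangle in $\mathbb{L}_{d,n}$ with at most two sides containing more than one point. Let $K(\theta)$ be the least number of sheets in a partition of $\mathbb{L}_{d,n}$ such that $\theta$ is constant on each part. Let $\mathcal{M}^{(k)}(\mathbb{L}_{d,n})$ consist of the increasing vectors that are constant on each part of some partition into at most $k$ hyperrectangles. In the next two results the signal need not be monotone.

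\begin{thm}
\label{Thm:FixedOracle}
There is a universal constant $C$ such that, for all $d\geq2$, $\theta_0\in\mathbb{R}^{\mathbb{L}_{d,n}}$ and $\theta\in\mathcal{M}(\mathbb{L}_{d,n})$,
\[
R(\hat\theta_n,\theta_0)\leq\frac{\|\theta-\theta_0\|_2^2}{n}+\frac{CK(\theta)}{n}\log_+^5\Bigl(\frac{n}{K(\theta)}\Bigr).
\]
\end{thm}

\begin{thm}
\label{Thm:FixedBlock}
There is a universal constant $C$ such that, for all $d\geq2$, $\theta_0\in\mathbb{R}^{\mathbb{L}_{d,n}}$, $k\in\mathbb{N}$ and $\theta\in\mathcal{M}^{(k)}(\mathbb{L}_{d,n})$,
\[
R(\hat\theta_n,\theta_0)\leq\frac{\|\theta-\theta_0\|_2^2}{n}+C\Bigl(\frac kn\Bigr)^{2/d}\log_+^5\Bigl(\frac nk\Bigr).
\]
\end{thm}

These are Theorems~2 and~3 of \citet{HWCS2019}, with the exponent $8$ reduced to $5$.

\section{Random design}
\label{Sec:Random}

Now let $X_1,\ldots,X_n$ be independent, with a common distribution $P$ whose Lebesgue density on $[0,1]^d$ takes values in $[m_0,M_0]\subset(0,\infty)$. Let $\mathcal{F}_d^{(k)}$ consist of those $f\in\mathcal{F}_d$ for which $[0,1]^d$ can be partitioned into at most $k$ hyperrectangles, with $f$ constant on the interior of each. Put $\beta_2:=7/2$ and $\beta_d:=5/2$ for $d\geq3$.

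\begin{thm}
\label{Thm:RandomUpper}
For $d\geq2$, there is a constant $C=C(d,m_0,M_0)$ such that every $f_0\in\mathcal{F}_d$ with $\|f_0\|_\infty\leq1$ satisfies
\[
R(\hat f_n,f_0)\leq Cn^{-1/d}\log^{\beta_d}n .
\]
\end{thm}

\begin{thm}
\label{Thm:RandomOracle}
For $d\geq2$, there is a constant $C=C(d,m_0,M_0)$ such that, for all measurable $f_0$, all $k\in\mathbb{N}$ and all $f\in\mathcal{F}_d^{(k)}$,
\[
R(\hat f_n,f_0)\leq\|f-f_0\|_{L_2(P)}^2+C\Bigl(\frac kn\Bigr)^{2/d}\log_+^{2\beta_d}\Bigl(\frac nk\Bigr).
\]
\end{thm}

Theorems~4 and~5 of \citet{HWCS2019} have, in place of $\beta_d$, the larger exponents $9/2$ for $d=2$ and $(d^2+d+1)/2$ for $d\geq3$. We have chosen brevity over the best powers of the logarithm; in particular, we do not claim that Theorem~\ref{Thm:RandomUpper} improves on the worst-case bound of \citet{Han2021}.

\section{Proofs of results in Section~\ref{Sec:Fixed}}
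\label{Sec:ProofFixed}

Let $m$ be a power of two. For $a\in\{1,2,4,\ldots,m\}$ and $r,i\in\mathbb{N}$, set
\[
I_{a,r}:=\{(r-1)a+1,\ldots,ra\}\cap[m],\qquad h_{a,i}:=\mathbf{1}_{I_{a,2i-1}}-\mathbf{1}_{I_{a,2i}} .
\]
Each $I_{a,r}$ either has $a$ elements or is empty. The non-zero vectors $h_{a,i}$ form the orthogonal Haar basis of $\mathbb{R}^m$, with $h_{m,1}$ as its constant vector, and they satisfy $\|h_{a,i}\|_2^2\geq a$. Normalising the non-zero products $h_{a,i}\otimes h_{b,j}$ gives an orthonormal basis $\mathcal{H}_m$ of $\mathbb{R}^{m\times m}$. All of our theorems stem from the following inequality.

\begin{prop}
\label{Prop:Haar}
If $u\in\mathbb{R}^{m\times m}$ is non-negative and decreasing, then
\[
\sum_{h\in\mathcal{H}_m}|\langle u,h\rangle|\leq47\log^2(em)\,\|u\|_2 .
\]
\end{prop}

\begin{proof}
Fix the scales $a,b$, and let $s_{r,t}$ be the sum of $u$ over $I_{a,r}\times I_{b,t}$. The array $(s_{r,t})_{r,t\in\mathbb{N}}$ is again non-negative and decreasing, and
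\[
c_{i,j}:=\langle u,h_{a,i}\otimes h_{b,j}\rangle=(s_{2i-1,2j-1}-s_{2i,2j-1})-(s_{2i-1,2j}-s_{2i,2j}).
\]
Both brackets are non-negative, so $|c_{i,j}|$ is at most their sum. Since $s_{2i,t}\geq s_{2i+1,t}$, summing over $i\geq j$ telescopes:
\[
\sum_{i\geq j}|c_{i,j}|\leq s_{2j-1,2j-1}+s_{2j-1,2j}\leq2s_{2j-1,2j-1}.
\]
The terms with $j\geq i$ are handled symmetrically. As $s_{r,r}$ is the smallest of the $r^2$ numbers $(s_{p,t})_{p,t\leq r}$, we obtain
\[
\sum_{i,j}|c_{i,j}|\leq4\sum_{r=1}^ms_{r,r}\leq4\sum_{r=1}^m\frac1{r^2}\sum_{x\leq ra,\;y\leq rb}u_{x,y}.
\]
Now divide by $(ab)^{1/2}$ and sum over $a$ and $b$. Since $a$ runs through powers of two, $\sum_{a\geq x/r}a^{-1/2}\leq(2+\sqrt2)(r/x)^{1/2}$, and likewise for $b$. Hence
\[
\sum_{h\in\mathcal{H}_m}|\langle u,h\rangle|\leq4(2+\sqrt2)^2\sum_{r=1}^m\frac1r\sum_{x,y\in[m]}\frac{u_{x,y}}{(xy)^{1/2}}\leq47\biggl(\sum_{r=1}^m\frac1r\biggr)^2\|u\|_2,
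\]
by the Cauchy--Schwarz inequality. Finally, $\sum_{r\leq m}1/r\leq\log(em)$.
\end{proof}

For a finite set $S\subseteq\mathbb{R}^d$ and $z\in\mathbb{R}^S$, define
\[
\Delta_S(z):=\sup\bigl\{\langle z,u\rangle:u\in\mathcal{M}(S),\ \|u\|_2\leq1\bigr\},\qquad\delta(S):=\mathbb{E}\,\Delta_S(\epsilon)^2,
\]
where $\epsilon$ is standard Gaussian. Thus $\delta(S)$ is the statistical dimension of $\mathcal{M}(S)$ in the sense of \citet{ALMT2014}. Let $\Delta_S^\downarrow(z)$ be the corresponding supremum over non-negative decreasing vectors. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{Eq:Split}
\Delta_S(z)^2\leq\sum_\ell\Delta_{A_\ell}(z_{A_\ell})^2\qquad\text{and}\qquad\Delta_S(z)^2\leq\Delta_S^\downarrow(-z)^2+\Delta_{-S}^\downarrow(z)^2,
\end{equation}
where $(A_\ell)$ is any partition of $S$, and $z$ is carried to $-S$ by reflection. For the first bound, restrict $u$ to the parts. For the second, write $u=u^+-u^-$; then $u^-$ is decreasing on $S$, the reflection of $u^+$ is decreasing on $-S$, and $\|u\|_2^2=\|u^+\|_2^2+\|u^-\|_2^2$.

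We also recall that centred Gaussian variables $g_1,\ldots,g_N$ with variances at most $\sigma^2$ satisfy
\begin{equation}
\label{Eq:Max}
\mathbb{E}\max_ig_i^2\leq4\sigma^2\log\sum_i\mathbb{E}\,e^{g_i^2/(4\sigma^2)}\leq4\sigma^2\log(\sqrt2N),
\end{equation}
by Jensen's inequality.

\begin{prop}
\label{Prop:Lattice}
Let $d\geq2$, and let $z$ have independent centred Gaussian entries with variances at most $\sigma^2$. Then, for any sheet $A$ and any $n_1\geq1$,
\[
\mathbb{E}\,\Delta_A(z_A)^2\lesssim\sigma^2\log_+^5|A|\qquad\text{and}\qquad\mathbb{E}\,\Delta_{\mathbb{L}_{d,n}}(z)^2\lesssim\sigma^2n^{1-2/d}\log_+^5n .
\]
\end{prop}

\begin{proof}
A sheet and its reflection are both order-isomorphic to some $[m_1]\times[m_2]$. By~\eqref{Eq:Split}, it therefore suffices for the first claim to bound $\mathbb{E}\,\Delta_A^\downarrow(z_A)^2$ when $A=[m_1]\times[m_2]$. Take a power of two $m$ with $\max(m_1,m_2)\leq m\leq2|A|$, and extend vectors on $A$ by zero to $[m]^2$. A non-negative decreasing vector $u$ keeps both properties, so Parseval's identity and Proposition~\ref{Prop:Haar} give
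\[
\langle z_A,u\rangle=\sum_{h\in\mathcal{H}_m}\langle z_A,h\rangle\langle u,h\rangle\leq47\log^2(em)\,\|u\|_2\max_{h\in\mathcal{H}_m}|\langle z_A,h\rangle| .
\]
The $m^2$ variables $\langle z_A,h\rangle$ are centred Gaussian with variances at most $\sigma^2$, and the first claim follows from~\eqref{Eq:Max}. For the second, fix the last $d-2$ coordinates to partition $\mathbb{L}_{d,n}$ into $n^{1-2/d}$ sheets, and apply~\eqref{Eq:Split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:FixedUpper}]
For any design $S$, the projection $\hat\theta_n$ satisfies
\begin{equation}
\label{Eq:Projection}
\langle Y-\hat\theta_n,\theta-\hat\theta_n\rangle\leq0\qquad\text{for all }\theta\in\mathcal{M}(S).
\end{equation}
Taking $\theta=0$ shows that $\|\hat\theta_n\|_2\leq\|Y\|_2$. Taking $\theta=\theta_0$ then gives
\[
\|\hat\theta_n-\theta_0\|_2^2\leq\langle\epsilon,\hat\theta_n-\theta_0\rangle\leq\Delta_S(\epsilon)\|Y\|_2-\langle\epsilon,\theta_0\rangle .
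\]
The last term has mean zero, and $\mathbb{E}\|Y\|_2^2=\|\theta_0\|_2^2+n\leq2n$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{Eq:WorstCase}
R(\hat\theta_n,\theta_0)\leq\{2\delta(S)/n\}^{1/2}.
\end{equation}
Now set $S=\mathbb{L}_{d,n}$ and use Proposition~\ref{Prop:Lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:FixedOracle}]
Let $\theta$ be constant on each of the sheets $A_1,\ldots,A_K$ of a partition, and let $x\geq K$. By Lemma~\ref{Lemma:Oracle}, Proposition~\ref{Prop:Lattice} and Lemma~\ref{Lemma:Jensen},
\begin{equation}
\label{Eq:Sheets}
nR(\hat\theta_n,\theta_0)-\|\theta-\theta_0\|_2^2\leq\sum_{\ell=1}^K\delta(A_\ell)\lesssim\sum_{\ell=1}^K\log_+^5|A_\ell|\lesssim x\log_+^5(n/x).
\end{equation}
Choose $x=K=K(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:FixedBlock}]
The two longest sides of a hyperrectangle with $N$ points have product at least $N^{2/d}$, so it splits into at most $N^{1-2/d}$ sheets. By H\"older's inequality, $K(\theta)\leq x:=k^{2/d}n^{1-2/d}$. Apply~\eqref{Eq:Sheets}, noting that $n/x=(n/k)^{2/d}$.
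\end{proof}

\section{Proofs of results in Section~\ref{Sec:Random}}
\label{Sec:ProofRandom}

Let $S:=\{X_1,\ldots,X_n\}$. Almost surely these points are distinct and lie in $(0,1)^d$. We write $\mathbb{E}^X$ for expectation given the design. Both theorems follow from the next bound.

\begin{prop}
\label{Prop:Random}
For all $d\geq2$ and $n\geq1$, we have $\mathbb{E}\,\delta(S)\lesssim n^{1-2/d}\log_+^{2\beta_d}n$.
\end{prop}

\begin{proof}
Since $\delta(S)\leq n$, we may assume that $n\geq2$. The reflection $x\mapsto\mathbf{1}-x$ preserves the bounds on the density, so by~\eqref{Eq:Split} it suffices to bound $\mathbb{E}\,\Delta_S^\downarrow(\epsilon)^2$.

\medskip\noindent\textbf{Step 1: binning.}
For $\kappa\in\mathbb{N}^d$, let $B_\kappa:=\prod_{j=1}^d(2^{-\kappa_j},2^{1-\kappa_j}]$. These boxes partition $(0,1]^d$, and $B_\kappa$ has volume $2^{-|\kappa|}$, where $|\kappa|:=\sum_j\kappa_j$. Put $\lambda:=2^{d+4}m_0^{-1}\log n\geq1$, and call $\kappa$ \emph{large} if $n2^{-|\kappa|}\geq\lambda$. For large $\kappa$, set
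\[
q_\kappa:=\bigl\lfloor(n2^{-|\kappa|}/\lambda)^{1/d}\bigr\rfloor,
\]
and divide each side of $B_\kappa$ into $q_\kappa$ equal intervals. This produces $q_\kappa^d$ \emph{cells}, with volumes between $\lambda/n$ and $2^d\lambda/n$. There are at most $n$ cells in total, and hence at most $n$ large indices.

A binomial variable $N$ with mean $\nu$ satisfies $\mathbb{P}(N\geq2\nu)\leq e^{-\nu/3}$ and $\mathbb{P}(N\leq\nu/2)\leq e^{-\nu/8}$ \citep[Theorems~4.4 and~4.5]{MitzenmacherUpfal2005}. The expected number of design points is at least $16\log n$ in each cell, and also in $B_{\kappa+\mathbf{1}}$ for each large $\kappa$. So there is an event $\Omega$, determined by the design and with $\mathbb{P}(\Omega^c)\leq2/n$, on which
\begin{equation}
\label{Eq:Counts}
|S\cap Q|\lesssim\lambda\ \text{ for every cell }Q,\qquad|S\cap B_{\kappa+\mathbf{1}}|\gtrsim\lambda q_\kappa^d\ \text{ for every large }\kappa .
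\end{equation}
Since $\mathbb{E}^X\Delta_S^\downarrow(\epsilon)^2\leq n$, the event $\Omega^c$ contributes at most $2$ to the expectation. From now on we work on $\Omega$.

\medskip\noindent\textbf{Step 2: one large box.}
Fix a large $\kappa$, write $q=q_\kappa$, and label the cells of $B_\kappa$ as $Q_w$, $w\in[q]^d$, in the natural order. Let $u=(u_i)$ be non-negative and decreasing on $S$. Every point of $B_{\kappa+\mathbf{1}}$ lies below every point of $B_\kappa$, so for $X_i\in B_\kappa$,
\[
u_i\leq t:=\|u_{B_{\kappa+\mathbf{1}}}\|_2\,/\,|S\cap B_{\kappa+\mathbf{1}}|^{1/2}.
\]
For $w\in\mathbb{N}^d$, define
\[
U_w:=\max\{u_i:X_i\in Q_{w'}\text{ for some }w'\in[q]^d\text{ with }w'\succeq w\},
\]
with $\max\emptyset:=0$. Then $U$ is decreasing, takes values in $[0,t]$, vanishes outside $[q]^d$, and satisfies $U_{w+\mathbf{1}}\leq u_i\leq U_w$ whenever $X_i\in Q_w$. At most $dq^{d-1}$ lines in the direction $\mathbf{1}$ meet $[q]^d$, and telescoping along each of them gives $\sum_w(U_w-U_{w+\mathbf{1}})\leq dq^{d-1}t$. Hence, with $z_w:=\sum_{i:X_i\in Q_w}\epsilon_i$,
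\begin{align*}
\sum_{i:X_i\in B_\kappa}\epsilon_iu_i&=\sum_{w\in[q]^d}z_wU_w+\sum_{w\in[q]^d}\;\sum_{i:X_i\in Q_w}\epsilon_i(u_i-U_w)\\
&\lesssim t\bigl\{q^{d/2}\Delta_{[q]^d}(-z)+\lambda q^{d-1}\|\epsilon\|_\infty\bigr\}\lesssim T_\kappa\|u_{B_{\kappa+\mathbf{1}}}\|_2,
\end{align*}
where we have used both parts of~\eqref{Eq:Counts}, and where
\[
T_\kappa:=\lambda^{-1/2}\Delta_{[q]^d}(-z)+\lambda^{1/2}q^{d/2-1}\|\epsilon\|_\infty
\]
does not depend on $u$. Given the design, the $z_w$ are independent centred Gaussian variables with variances $\lesssim\lambda$. Proposition~\ref{Prop:Lattice} and~\eqref{Eq:Max} therefore yield
\begin{equation}
\label{Eq:T}
\mathbb{E}^XT_\kappa^2\lesssim q_\kappa^{d-2}\log^5n .
\end{equation}

\medskip\noindent\textbf{Step 3: summation.}
Let $D$ be the union of the boxes whose index is not large. We have $\langle\epsilon_D,u_D\rangle\leq\|\epsilon_D\|_2\|u\|_2$, and the boxes $B_{\kappa+\mathbf{1}}$ are disjoint. So Step~2 and the Cauchy--Schwarz inequality give
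\[
\Delta_S^\downarrow(\epsilon)^2\lesssim\sum_{\kappa\text{ large}}T_\kappa^2+\|\epsilon_D\|_2^2 .
\]
At most $s^{d-1}$ indices have $|\kappa|=s$. Let $s_0$ be the least positive integer with $n2^{-s_0}<\lambda$, so that $s_0\leq1+\log_2n$. Then
\[
\mathbb{E}\|\epsilon_D\|_2^2=nP(D)\lesssim\sum_{s\geq s_0}s^{d-1}n2^{-s}\lesssim\lambda s_0^{d-1}\lesssim\log^dn\lesssim n^{1-2/d}\log^2n,
\]
while
\[
\sum_{\kappa\text{ large}}q_\kappa^{d-2}\leq\sum_{1\leq s<s_0}s^{d-1}(n2^{-s})^{1-2/d}\lesssim\begin{cases}\log^2n&\text{if }d=2,\\n^{1-2/d}&\text{if }d\geq3.\end{cases}
\]
Together with~\eqref{Eq:T}, these bounds prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:RandomUpper}]
Applying~\eqref{Eq:WorstCase} conditionally on the design, and then Jensen's inequality, gives $R(\hat f_n,f_0)\leq\{2\,\mathbb{E}\,\delta(S)/n\}^{1/2}$. Now use Proposition~\ref{Prop:Random}.
\end{proof}

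\begin{proof}[Proof of Theorem~\ref{Thm:RandomOracle}]
Let $R_1,\ldots,R_K$, with $K\leq k$, be those hyperrectangles in the partition for $f$ that have positive volume. Almost surely, every design point lies in the interior of one of them. Lemma~\ref{Lemma:Oracle}, applied conditionally on the design with $\theta=(f(X_i))$, gives
\[
R(\hat f_n,f_0)\leq\|f-f_0\|_{L_2(P)}^2+\frac1n\sum_{\ell=1}^K\mathbb{E}\,\delta(S\cap R_\ell).
\]
Condition on which hyperrectangle contains each design point. The $N_\ell$ points in $R_\ell$ are then independent and identically distributed. Rescaling $R_\ell$ to the unit cube preserves their order, and gives them a density with values in $[m_0/M_0,M_0/m_0]$. By Proposition~\ref{Prop:Random}, H\"older's inequality and Lemma~\ref{Lemma:Jensen},
\begin{align*}
\sum_{\ell=1}^K\mathbb{E}\,\delta(S\cap R_\ell)&\lesssim\mathbb{E}\sum_{\ell:N_\ell\geq1}N_\ell^{1-2/d}\log_+^{2\beta_d}N_\ell\\
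&\leq n^{1-2/d}\,\mathbb{E}\biggl\{\biggl(\sum_{\ell=1}^K\log_+^{d\beta_d}N_\ell\biggr)^{2/d}\biggr\}\lesssim n^{1-2/d}k^{2/d}\log_+^{2\beta_d}(n/k),
\end{align*}
and the theorem follows.
\end{proof}

\section{Appendix: two ancillary lemmas}
\label{Sec:Appendix}

The first lemma is the form of \citet[Proposition~2.1]{Bellec2018} that we need.

\begin{lemma}
\label{Lemma:Oracle}
Let $S$ be a fixed design with $n$ points, and let $\theta\in\mathcal{M}(S)$ be constant on each part of a partition $A_1,\ldots,A_K$ of $S$. Then, for every $\theta_0\in\mathbb{R}^S$,
\[
nR(\hat\theta_n,\theta_0)\leq\|\theta-\theta_0\|_2^2+\sum_{\ell=1}^K\delta(A_\ell).
\]
\end{lemma}

\begin{proof}
Put $u:=\hat\theta_n-\theta$, so that $u_{A_\ell}\in\mathcal{M}(A_\ell)$ for each $\ell$. By~\eqref{Eq:Projection}, $\langle\hat\theta_n-\theta_0,u\rangle\leq\langle\epsilon,u\rangle$. Hence
\begin{align*}
\|\hat\theta_n-\theta_0\|_2^2-\|\theta-\theta_0\|_2^2&=2\langle\hat\theta_n-\theta_0,u\rangle-\|u\|_2^2\\
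&\leq\sum_{\ell=1}^K\bigl\{2\Delta_{A_\ell}(\epsilon_{A_\ell})\|u_{A_\ell}\|_2-\|u_{A_\ell}\|_2^2\bigr\}\leq\sum_{\ell=1}^K\Delta_{A_\ell}(\epsilon_{A_\ell})^2,
\end{align*}
and we take expectations.
\end{proof}

The second plays the role of Lemma~2 of \citet{HWCS2019}.

\begin{lemma}
\label{Lemma:Jensen}
For each $p\geq1$ there is a constant $C_p$ such that, if $N_1,\ldots,N_K\geq0$ have sum $n$ and $x\geq K$, then
\[
\sum_{\ell=1}^K\log_+^pN_\ell\leq C_p\,x\log_+^p(n/x).
\]
\end{lemma}

\begin{proof}
The function $\psi(t):=\log^p(e^p+t)$ is concave on $[0,\infty)$, and $\log_+^pt\leq\psi(t)\leq C_p\log_+^pt$. Jensen's inequality, with mass $1/x$ at each $N_\ell$ and mass $1-K/x$ at zero, gives $x^{-1}\sum_\ell\psi(N_\ell)\leq\psi(n/x)$.
\end{proof}

\end{document}
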